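\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prp}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\AK}{\mathbf A_K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\olK}{\overline K}
\newcommand{\et}{\textup{\'et}}
\newcommand{\eB}{\et,\Br}

\title[Torsor presentations without positivity]{Torsor presentations without positivity and arithmetic purity of strong approximation}
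\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G12, 14L30, 11G35}
\keywords{strong approximation, Brauer--Manin obstruction, arithmetic purity, optimal cocharacter}

\begin{document}

\begin{abstract}
Let $X$ be a smooth variety over a number field $K$ which is the quotient of an open subset of a smooth affine $G$-variety by a free action of a reductive group $G$. We prove arithmetic purity of strong approximation with \'etale Brauer--Manin obstruction off the empty set under the sole hypothesis $K[X]=K$. This hypothesis is necessary unless the obstruction set is empty. The result extends to any linear group whose Levi subgroup has no invariants, and so contains a theorem of Y.~Wang, which requires a linear action with a positive central cocharacter. We also show that $K[X]=K$ does not suffice for linear actions of solvable groups.
\end{abstract}

\maketitle
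\tableofcontents

\section{Introduction}

\subsection{Strong approximation and purity}
Let $K$ be a number field with ring of adeles $\AK$, and let $X$ be a smooth geometrically integral $K$-variety. For a finite set $S$ of places, let $pr^S:X(\AK)\to X(\AK^S)$ be the map which forgets the components in $S$. One says that $X$ satisfies \textbf{strong approximation off $S$} if $X(K)$ is dense in $pr^S(X(\AK))$.

Call an open subset \textbf{big} if its complement has codimension at least two. Wittenberg \cite[Question 2.11]{Wit} asked whether strong approximation passes to big open subsets. This property is called arithmetic purity. For affine space and $S\ne\varnothing$ it is due to Cao--Xu \cite{CX} and Wei \cite{Wei}. See \cite{CLX,CH} for semisimple groups and homogeneous spaces, and \cite{Zha} for complete intersections.

\subsection{Purity with Brauer--Manin obstruction}
Let $X(\AK)^{\Br}\subset X(\AK)^{\Br_1}$ be the sets of adelic points orthogonal to $\Br(X)$ and to $\Br_1(X)=\ker(\Br(X)\to\Br(X_{\olK}))$. The \'etale Brauer--Manin set is
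\[
X(\AK)^{\eB}=\bigcap_{f:Z\to X}\ \bigcup_{\xi\in H^1(K,F)}f^\xi\bigl(Z^\xi(\AK)^{\Br}\bigr),
\]
where $f$ runs over the torsors under finite $K$-groups $F$, and $f^\xi$ is the twist of $f$ by $\xi$. It lies between $X(K)$ and $X(\AK)^{\Br}$. It equals $X(\AK)^{\Br}$ if $X_{\olK}$ is simply connected, because then every such $f$ has a twist with a section.

\begin{defi}
The variety $X$ satisfies $(\mathrm{APSABM})$ off $S$ if $U(K)$ is dense in $pr^S(U(\AK)^{\Br})$ for every big open subset $U\subset X$. The properties $(\mathrm{APSABM}_1)$ and $(\mathrm{APSABM}_{\et})$ are defined in the same way with $U(\AK)^{\Br_1}$ and $U(\AK)^{\eB}$.
\end{defi}

We study the strongest case, $S=\varnothing$. After work of Chen \cite{Che} and Santens \cite{Sant}, Wei, Xu and Zhu \cite{WXZ} proved $(\mathrm{APSABM}_1)$ off $\varnothing$ for smooth toric varieties with $K[X]=K$. Wang \cite{Wan} extended this to certain quotients of representations. The following definition widens Wang's setting.

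\begin{defi}
A \textbf{torsor presentation} $(G,V,Y,q)$ of $X$ consists of a linear algebraic group $G$, a smooth affine $G$-variety $V$, a $G$-stable open subset $Y\subset V$, and a $G$-torsor $q:Y\to X$. It is \textbf{linear} if $V$ is a representation of $G$ and $Y$ is big in $V$.
\end{defi}

The main theorem of \cite{Wan} gives $(\mathrm{APSABM})$ off $\varnothing$ when the presentation is linear, $G$ is connected or of multiplicative type, and some central cocharacter of $G$ has only positive weights on $V$. For groups of multiplicative type it gives $(\mathrm{APSABM}_1)$.

We replace these hypotheses by one condition on invariants. Reductive groups are not assumed connected. In characteristic zero, $G$ is the semidirect product of its unipotent radical and a reductive subgroup $L$, called a Levi subgroup, and $H^1(K,L)\to H^1(K,G)$ is bijective.

\begin{thm}\label{main}
Let $(G,V,Y,q)$ be a torsor presentation of $X$ such that $K[Y]^L=K$ for a Levi subgroup $L$ of $G$. Then $X$ satisfies $(\mathrm{APSABM}_{\et})$ off $\varnothing$. It satisfies $(\mathrm{APSABM})$ off $\varnothing$ if $X_{\olK}$ is simply connected, and $(\mathrm{APSABM}_1)$ off $\varnothing$ if $G$ is of multiplicative type.
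\end{thm}

Wang's theorem is a special case. Indeed, a positive central cocharacter lies in $L$ and has no non-constant invariants, and $X_{\olK}$ is simply connected whenever the presentation is linear and $G$ is connected. For reductive groups we obtain an exact criterion.

\begin{coro}\label{criterion}
Suppose that $X$ has a torsor presentation with $G$ reductive.
\begin{enumerate}
\item If $X(\AK)^{\eB}\neq\varnothing$, the following are equivalent:
\begin{enumerate}
\item[(i)] $K[X]=K$;
\item[(ii)] $X$ satisfies $(\mathrm{APSABM}_{\et})$ off $\varnothing$;
\item[(iii)] $X(K)$ is dense in $X(\AK)^{\eB}$.
\end{enumerate}
\item If $X$ is proper, it satisfies $(\mathrm{APSABM})$ off $\varnothing$.
\end{enumerate}
\end{coro}

Part (2) covers every projective GIT quotient of a smooth affine variety by a reductive group acting freely on the semistable locus, whatever the codimension of the unstable locus.

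It is natural to hope that $K[X]=K$ suffices for every linear presentation. This is false, so $L$ cannot be replaced by $G$ in Theorem \ref{main}.

\begin{thm}\label{counter}
There is a smooth rational sixfold $X$ over $\Q$ which has a linear torsor presentation with $G=\Ga^{24}\rtimes\Gm^{30}$, and such that for every number field $K$:
\begin{enumerate}
\item $K[X_K]=K$, $\Br(X_K)=\Br(K)$, and $X_{\olK}$ is simply connected;
\item every big open subset of $X_K$ satisfies strong approximation off every $S\neq\varnothing$;
\item $X(K)$ is not dense in $X(\AK)=X(\AK)^{\eB}$.
\end{enumerate}
\end{thm}

We do not decide whether Corollary \ref{criterion}(2) extends to linear presentations with non-reductive $G$.

\subsection{Torsor presentations and rational curves}
The proof of Theorem \ref{main} rests on the construction of complete rational curves defined over $K$. The main step is Proposition \ref{slice}: a representation without invariants contains an \emph{affine} subspace, transverse to the orbits, on which some cocharacter has positive weights.

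The same construction extends Wang's description of rational points up to chains of rational curves. Write $\delta_q(x)=[q^{-1}(x)]\in H^1(K,G)$ for $x\in X(K)$, and let $\sim$ be the equivalence relation on $X(K)$ generated by the morphisms $\PP^1_K\to X$.

\begin{thm}\label{chains}
Let $K$ be any field of characteristic zero, and let $(G,V,Y,q)$ be a linear torsor presentation of $X$ with $K[V]^L=K$. Then $\delta_q$ induces a bijection $X(K)/{\sim}\to H^1(K,G)$. Every finite subset of an equivalence class lies in $f(\PP^1(K))$ for a single morphism $f:\PP^1_K\to X$.
\end{thm}

\section{Representations without invariants}

In this section $K$ is a field of characteristic zero, $G$ is a reductive $K$-group, and $V$ is a representation with $K[V]^G=K$. For a cocharacter $\mu$, let $V^\mu_0$, $V^\mu_{>0}$ and $V^\mu_{\geq0}$ be the sums of the weight spaces with the indicated weights.

\subsection{A positive slice}

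\begin{prp}\label{slice}
There are a $K$-cocharacter $\lambda$ of $G$, a point $v_0\in V^\lambda_0(K)$ and a big open subset $\Sigma\subset V$ such that $A=v_0+V^\lambda_{>0}$ has the following properties.
\begin{enumerate}
\item For every $G$-stable big open subset $Y\subset V$, the set $A\cap Y$ is big in $A$.
\item For every field extension $F/K$, we have $\Sigma(F)\subset G(F)\cdot A(F)$.
\end{enumerate}
\end{prp}

For example, let $\SL_2\times\Gm$ act on $K^2\oplus\Sym^dK^2$, with $\Gm$ acting on the summands by the weights $-1$ and $d+1$. The determinants of the summands show that no cocharacter is positive on both. But $\lambda(t)=(\operatorname{diag}(t,t^{-1}),t)$ fixes $e_1\in K^2$ and is positive on $\Sym^dK^2$. There are no non-constant invariants, and one can take $A=e_1+\Sym^dK^2$.

We need a standard form of the theorem of Raghunathan and Ramanathan.

\begin{lem}\label{RR}
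Let $Q$ be a linear algebraic group over a field $F$ of characteristic zero. The fibres of a $Q$-torsor over $\A^1_F$ at the points of $\A^1(F)$ are all isomorphic.
\end{lem}

\begin{proof}
After twisting, we may assume that the fibre at $0$ is trivial. Since $\A^1_{\overline F}$ is simply connected, the torsor reduces to a $Q^0$-torsor which is trivial at $0$. The induced torsor under $Q^0/R_u(Q)$ comes from $F$ by \cite{RR}, so it is trivial. Thus the torsor reduces to the unipotent group $R_u(Q)$, and it is trivial because $\A^1_F$ is affine.
\end{proof}

Steps 2 and 3 below describe the open stratum of the Kempf--Hesselink stratification attached to a character; see \cite{Hos} for the general theory.

\begin{proof}[Proof of Proposition \ref{slice}]
The domain $\olK[V]^{G^0}$ is integral over $\olK[V]^G=\olK$, so we may assume that $G$ is connected. Let $G'$ be its derived group.

\emph{Step 1: a grading.}
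The algebra $\olK[V]^{G'}$ is generated by finitely many non-constant functions $a_i$ with $a_i(gv)=\chi_i(g)a_i(v)$ for characters $\chi_i$ of $G_{\olK}$. There is no non-trivial relation $\sum n_i\chi_i=0$ with integers $n_i\geq0$, since $\prod a_i^{n_i}$ would be a non-constant invariant. Hence some rational linear form on the character group is positive on every $\chi_i$, and so on the weight of every non-constant semi-invariant. The sum of its Galois conjugates has the same property, and a positive multiple of this sum is given by a central $K$-cocharacter $\zeta$ of $G$.

Let $\Gamma=G'\times\Gm$ act on $V$ through the homomorphism $(g,t)\mapsto g\zeta(t)$ to $G$. Let $\chi:\Gamma\to\Gm$ be the projection. Then
\begin{equation}\label{pos}
\text{every non-constant $\Gamma$-semi-invariant in $\olK[V]$ has weight $\chi^n$ with $n>0$.}
\end{equation}

\emph{Step 2: optimal cocharacters.}
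Fix a faithful $K$-representation of $\Gamma$. For a non-trivial cocharacter $\mu$ of $\Gamma_{\olK}$, let $\|\mu\|^2$ be the sum of the squares of its weights in this representation, and put $m(\mu)=\langle\chi,\mu\rangle/\|\mu\|$.

Let $\Gamma$ act on $\A^1$ through $\chi$. By \eqref{pos}, it has only constant invariants on $V\times\A^1$, so every orbit closure contains the origin. We apply Kempf's theorem \cite[Theorem 3.4, Corollary 3.5, Theorem 4.2]{Kem} to the point $(v,1)$ and the closed subset $V\times\{0\}$, for $v\in V(\olK)$. It gives the following.
\begin{itemize}
\item On $\{\mu\ne0: v\in V^\mu_{\geq0}\}$ the function $m$ attains a maximum $M(v)>0$. The indivisible maximizers are called \emph{optimal} for $v$.
\item The optimal cocharacters all define the same parabolic subgroup $P(v)$, and each maximal torus of $P(v)$ contains exactly one of them.
\item If $v\in V(K)$, some optimal cocharacter is defined over $K$.
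\end{itemize}
The function $M$ is invariant under $\Gamma$ and under Galois conjugation, and $P(gv)=gP(v)g^{-1}$.

An optimal cocharacter for $v$ in a given maximal torus $T$ is determined by the set of $T$-weights occurring in $v$. So, as $v$ varies, the optimal cocharacters lie in finitely many conjugacy classes, represented by $\mu_1,\dots,\mu_s$. Each $Z_i=\Gamma\cdot V^{\mu_i}_{\geq0}$ is closed, because $V^{\mu_i}_{\geq0}$ is stable under a parabolic subgroup. We have $M(v)=\max\{m(\mu_i):v\in Z_i\}$. Hence the locus $V^\circ$ where $M$ takes its least value is a dense $\Gamma$-stable open subset defined over $K$.

Choose a point of $V^\circ(K)$ outside every $Z_i\neq V$, and a $K$-cocharacter $\lambda$ which is optimal for it. We omit the superscript $\lambda$ from now on. Let $P\subset\Gamma$ be the parabolic subgroup defined by $\lambda$. By our choice, the action map
\[
\pi:\Gamma\times^PV_{\geq0}\longrightarrow V
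\]
is surjective. If $w\in V^\circ\cap gV_{\geq0}$, then $g\lambda g^{-1}$ is optimal for $w$. So $gPg^{-1}=P(w)$, and $w$ determines the coset $gP$. Thus $\pi$ is bijective over $V^\circ$. As the characteristic is zero, it is an isomorphism over $V^\circ$ by Zariski's main theorem.

\emph{Step 3: the open stratum.}
Put $V_0^\circ=V_0\cap V^\circ$. We claim that
\begin{equation}\label{stratum}
V^\circ\cap V_{\geq0}=V_0^\circ+V_{>0}.
\end{equation}
Let $w\in V_{\geq0}$ and $w_0=\lim_{t\to0}\lambda(t)w$. If $w_0\in V^\circ$, then $w\in V^\circ$, since $V^\circ$ is open and stable.

Suppose that $w_0\notin V^\circ$. The group $\lambda(\Gm)$ fixes $w_0$, so it normalizes $P(w_0)$ and hence lies in it. Choose a maximal torus of $P(w_0)$ containing $\lambda(\Gm)$, and in it an optimal cocharacter $\mu$ for $w_0$. Then $m(\mu)>m(\lambda)$. For large $N$, the cocharacter $\nu=N\lambda+\mu$ satisfies $w\in V^\nu_{\geq0}$, and
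\[
\langle\chi,\nu\rangle>m(\lambda)\bigl(N\|\lambda\|+\|\mu\|\bigr)\geq m(\lambda)\|\nu\|.
\]
So $M(w)>m(\lambda)$ and $w\notin V^\circ$. This proves \eqref{stratum}. In particular $V_0^\circ\neq\varnothing$.

\emph{Step 4: a dense orbit in $V_0$.}
We first observe that
\begin{equation}\label{div}
\text{every $\Gamma$-stable prime divisor of $V_{\olK}$ contains $V_0$.}
\end{equation}
Indeed, its equation $a$ is a semi-invariant, of weight $\chi^n$ with $n>0$. For $w\in V_0$ we have $a(w)=a(\lambda(t)w)=t^{n\langle\chi,\lambda\rangle}a(w)$, so $a(w)=0$.

The connected group $P$ acts on $V_0=V_{\geq0}/V_{>0}$ and preserves $V_0^\circ$. Suppose that it has no dense orbit over $\olK$. By Rosenlicht's theorem there is a non-constant invariant rational function. A component of a general level set is a $P$-stable prime divisor $\Delta$ of $V_0^\circ$. The closure of $\pi(\Gamma\times^P(\Delta+V_{>0}))$ is then a $\Gamma$-stable prime divisor which meets $V_0^\circ$ exactly in $\Delta$. This contradicts \eqref{div}.

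So there is a dense open orbit $\Omega\subset V_0^\circ$. It is unique, hence defined over $K$. Put
\[
\Sigma=\pi\bigl(\Gamma\times^P(\Omega+V_{>0})\bigr).
\]
This is a $\Gamma$-stable open subset of $V$ which meets $V_0$. By \eqref{div}, it is big.

\emph{Step 5: conclusion.}
Choose $v_0\in\Omega(K)$, put $A=v_0+V_{>0}$, and let $Q$ be the stabilizer of $A$ in $P$. Then $\Omega+V_{>0}=P\times^QA$, so the action map
\[
\alpha:\Gamma\times A\longrightarrow\Sigma
\]
is a $Q$-torsor. It is flat, and $\alpha^{-1}(Y)=\Gamma\times(A\cap Y)$. This gives (1).

Let $y\in\Sigma(F)$. Since $\Sigma$ is big, a general point of $V(F)$ is joined to both $y$ and $v_0$ by affine lines contained in $\Sigma_F$. The fibre $\alpha^{-1}(v_0)$ has an $F$-point, so $\alpha^{-1}(y)$ has one by Lemma \ref{RR}. Taking images under $\Gamma\to G$ gives (2) and the required cocharacter of $G$.
\end{proof}

\subsection{Curves and approximation}
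Now let $Y\subset V$ be a $G$-stable big open subset, and let $p:Y\to X$ be a $G$-invariant morphism to a variety. The idea of completing curves by means of positive weights is taken from \cite[Lemma 5.1]{Wan}.

\begin{prp}\label{curves}
Let $y_1,\dots,y_n\in Y(K)$ with $n\geq1$, and let $t_1,\dots,t_n\in K$ be distinct. There is a morphism $f:\PP^1_K\to X$ with $f(t_i)=p(y_i)$ for all $i$.
\end{prp}

\begin{proof}
Take $\lambda$, $A$ and $\Sigma$ from Proposition \ref{slice}. By interpolation there is a morphism $\gamma:\A^1_K\to V$ with $\gamma(t_i)=y_i$ whose image meets $\Sigma$. Applying (2) with $F=K(t)$, we find $a\in(A\cap Y)(K(t))$ such that $p(a)=p(\gamma)$ in $X(K(t))$.

Put $h=\prod_i(t-t_i)$ and $\mathcal O_i=K[[t-t_i]]$, and let $F_i$ be the fraction field of $\mathcal O_i$. The points of $X(\mathcal O_i)$ which reduce to $p(y_i)$ form an open subset $W_i$ of $X(F_i)$ containing $p(a)$. So there is an $e\geq1$ such that, for all $i$,
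\begin{equation}\label{jets}
a+h^eV_{>0}(\mathcal O_i)\subset p^{-1}(W_i)\subset Y(F_i).
\end{equation}
By the Chinese remainder theorem, some $b\in A(K[t,1/h])$ lies in $a+h^eV_{>0}(\mathcal O_i)$ for all $i$.

Let $C=\PP^1_K\setminus\{t_1,\dots,t_n\}$. The cocharacter $\lambda$ fixes $v_0$ and has positive weights on $V_{>0}$. So for large $N\geq e$ the point $\beta=\lambda(h)^{-N}b$ is regular at $\infty$, and defines a morphism $C\to A$. By (1), the map
\[
C\times(A\setminus Y)\longrightarrow V_{>0},\qquad(t,z)\longmapsto z-\beta(t)
\]
is not dominant. Choose $c\in V_{>0}(K)$ outside its image. Then $\beta+c$ maps $C$ into $Y$, and $f=p(\beta+c)$ is a morphism $C\to X$. By invariance, $f=p(b+\lambda(h)^Nc)$ in $X(K(t))$, and this point lies in $W_i$ by \eqref{jets}. Hence $f$ extends over $t_i$ with value $p(y_i)$.
\end{proof}

The passage from curves to strong approximation is a form of Zhang's connecting lemma \cite{Zha}.

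\begin{prp}\label{approx}
If $K$ is a number field, the closure of $X(K)$ in $X(\AK)$ contains $p(Y(\AK))$.
\end{prp}

\begin{proof}
Let $\prod_vW_v$ be a basic open subset of $X(\AK)$ which meets $p(Y(\AK))$. For almost all $v$, the set $W_v$ consists of the integral points of a fixed model of $X$. Take any $y_1\in Y(K)$. Then $p(y_1)\in W_v$ for $v$ outside a finite set $S_1$. By weak approximation on $V$, there is a $y_2\in Y(K)$ with $p(y_2)\in W_v$ for $v\in S_1$.

Let $f:\PP^1_K\to X$ join $p(y_1)$ and $p(y_2)$, as in Proposition \ref{curves}. The open set $f^{-1}(W_v)\subset\PP^1(K_v)$ is non-empty for every $v$. It is all of $\PP^1(K_v)$ for almost all $v$, because $\PP^1$ is proper. Weak approximation on $\PP^1$ gives a $t\in\PP^1(K)$ with $f(t)\in\prod_vW_v$.
\end{proof}

\section{Proof of the main theorem}

We use the following results. In (a)--(c), $q:Y\to X$ is a torsor under a linear group $G$ over a smooth geometrically integral variety, and $\xi$ runs over $H^1(K,G)$.
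\begin{enumerate}
\item[(a)] $X(\AK)^{\eB}=\bigcup_\xi q^\xi(Y^\xi(\AK)^{\eB})$ \cite[Th\'eor\`eme 1.1]{Cao}.
\item[(b)] If $G$ is a torus, then $X(\AK)^{\Br_1}=\bigcup_\xi q^\xi(Y^\xi(\AK)^{\Br_1})$ \cite[Theorem 1.2]{CDX}.
\item[(c)] If $G$ is of multiplicative type, then $X(\AK)^{\Br_1}\subset\bigcup_\xi q^\xi(Y^\xi(\AK))$; see \cite[Proposition 3.1]{HS} or the proof of \cite[Theorem 3.5]{CDX}.
\item[(d)] A homogeneous space $O$ of $\SL_n$ with $O(\AK)^{\eB}\ne\varnothing$ has a $K$-point \cite{Dem}. So does a homogeneous space $O$ of a torus with $O(\AK)^{\Br_1}\ne\varnothing$ \cite[Corollaire 8.7]{San}.
\end{enumerate}
Statements (b) and (d) are needed only because we do not assume $X(K)\ne\varnothing$.

Over an algebraically closed field, the next lemma is a corollary of Luna's slice theorem \cite{Lun}. We give a proof which works over $K$.

\begin{lem}\label{luna}
Let a connected reductive group $G$ act on a smooth geometrically integral affine variety $V$ with $K[V]^G=K$. Then $V$ is $G$-isomorphic to an equivariant vector bundle over an affine homogeneous space $O$ of $G$.
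\end{lem}

\begin{proof}
There is a unique closed orbit in $V_{\olK}$. It descends to a smooth closed subvariety $O\subset V$, with ideal $I$. Each isotypic component of $K[V]$ is a finite $K[V]^G$-module, hence finite-dimensional. Since $\bigcap_nI^n=0$, it meets $I^n$ trivially for large $n$.

As $O$ is smooth and affine, an equivariant algebra section $K[O]\to K[V]/I^n$ lifts to $K[V]/I^{n+1}$. The lifts form an affine space under the $G$-module $\operatorname{Der}_K(K[O],I^n/I^{n+1})$, so by linear reductivity one of them is equivariant. These sections stabilize on each isotypic component, and give an equivariant algebra section $K[O]\to K[V]$. In the same way, the projective $K[O]$-module $I/I^2$ lifts equivariantly to $I$.

The resulting map $\Sym_{K[O]}(I/I^2)\to K[V]$ is an isomorphism on associated graded rings. So it is an isomorphism on each isotypic component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
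Let $U\subset X$ be big. Then $(G,V,q^{-1}(U),q)$ is a torsor presentation of $U$ with $K[q^{-1}(U)]=K[Y]$, and $U_{\olK}$ has the same fundamental group as $X_{\olK}$. So we may assume $U=X$. The simply connected case follows from the general one. Let $x\in X(\AK)^{\eB}$, or $x\in X(\AK)^{\Br_1}$ if $G$ is of multiplicative type. We must show that $x$ lies in the closure of $X(K)$.

\emph{The reductive case.}
Embed $G$ in $G_1$, where $G_1$ is a quasi-trivial torus if $G$ is of multiplicative type, and $G_1=\SL_n$ otherwise. The variety $G_1\times^GV$ is smooth, and it is affine because $G$ is reductive. Replacing $(G,V,Y)$ by $(G_1,G_1\times^GV,G_1\times^GY)$, we may assume $G=G_1$. Then $H^1(K,G)$ is trivial and $Y$ is geometrically integral.

Replace $V$ by its component containing $Y$, and remove the codimension-one components of $V\setminus Y$. The complement of a divisor in a smooth affine variety is affine, so $V$ is still affine. Now $Y$ is big in $V$, and $K[V]^G=K[Y]^G=K[X]=K$. Lemma \ref{luna} gives an equivariant vector bundle $V\to O$.

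By (a) or (b), the point $x$ lifts to $Y(\AK)^{\eB}$ or $Y(\AK)^{\Br_1}$ respectively. Projecting to $O$ and applying (d), we find a point $o\in O(K)$. Its stabilizer $H$ is reductive by Matsushima's criterion, and is of multiplicative type if $G$ is a torus. The fibre $W$ over $o$ is a representation of $H$, and
\[
V=G\times^HW,\qquad Y=G\times^HY',\qquad\text{where } Y'=Y\cap W.
\]
Thus $K[W]^H=K$, the set $Y'$ is big in $W$, and $Y'\to X$ is an $H$-torsor.

By (a) or (c), the point $x$ lifts to $(Y')^\xi(\AK)$ for some $\xi\in H^1(K,H)$. The inner twist $H^\xi$ is reductive and acts linearly on the vector space $W^\xi$. It has only constant invariants there, as one sees over $\olK$. The open subset $(Y')^\xi\subset W^\xi$ is big and stable, and $(Y')^\xi\to X$ is invariant. By Proposition \ref{approx}, $x$ lies in the closure of $X(K)$.

\emph{The general case.}
The quotient $X'=Y/L$ is an \'etale locally trivial fibration over $X$ whose fibre $G/L$ is an affine space. So $X'$ is a smooth geometrically integral variety. It has a torsor presentation with group $L$, and $K[X']=K[Y]^L=K$.

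By (a), the point $x$ lifts to $Y^\xi(\AK)^{\eB}$ for some cocycle $\xi$, which we may take with values in $L$. Then $Y^\xi\to X$ factors through $X'$, so $x$ lifts to a point $x'\in X'(\AK)^{\eB}$. By the reductive case, $x'$ lies in the closure of $X'(K)$. Hence $x$ lies in the closure of $X(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
Theorem \ref{main} shows that (i) implies (ii), and (ii) contains (iii). Assume (iii), and choose $x\in X(K)$ and an archimedean place $v$. Let $x'$ be an adelic point obtained from $x$ by moving its $v$-component along a path in $X(K_v)$. Paths lift to finite \'etale covers, and the evaluation of a Brauer class is locally constant. Hence $x'\in X(\AK)^{\eB}$.

Let $a\in K[X]$. Since $K$ is closed in $\AK$, (iii) gives $a(x')\in K$, and so $a(x'_v)=a(x)$. Thus $a$ is constant on a non-empty open subset of $X(K_v)$. Such a subset is Zariski dense, so $a\in K$. This proves (1).

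If $X$ is proper, then $K[X]=K$. The reductive case above, carried out over $\olK$, shows that $X_{\olK}$ is dominated by an open subset of a vector space. A smooth proper unirational variety in characteristic zero is simply connected, so (2) follows from Theorem \ref{main}.
\end{proof}

\section{A counterexample for solvable groups}

The variety of Theorem \ref{counter} is a $\Gm^2$-torsor over $B\times B$, where $B$ is a rational surface with an automorphism of positive entropy.

\subsection{A surface with an irrational nef class}
We use the involutions studied by Blanc \cite{Bla}. The plane cubic $C:y^2=x^3-25x$ has four rational points $\tau_1,\dots,\tau_4$ killed by $2$. The point $r=(-4,6)$ has infinite order, since $2r$ has $x$-coordinate $1681/144$. Hence the fifteen points
\[
p_i=-2i\,r,\qquad p_{ij}=i\,r+\tau_j\qquad(1\leq i\leq3,\ 1\leq j\leq4)
\]
are distinct. Let $B$ be the blow-up of $\PP^2_\Q$ in these points, and let $E_{ij}$ be the exceptional curve over $p_{ij}$. Let $F_i$ be the class of the pencil of lines through $p_i$.

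The blow-up of $\PP^2$ in $p_i$ is ruled by this pencil. The strict transform of $C$ is a bisection, ramified exactly at the four points $p_{ij}$. Locally on the base there is a fibre coordinate $u$ in which it has equation $u^2=\delta$, where $\delta$ has simple zeros. Let $\sigma_i$ be the fibrewise involution $u\mapsto\delta/u$, which fixes $C$ pointwise.

After blowing up the $p_{ij}$, the surface is given locally on the base by $uu'=\delta$ in $\PP^1\times\PP^1$, and $\sigma_i$ exchanges $u$ and $u'$. So $\sigma_i$ becomes an automorphism which exchanges the two components of each singular fibre. It fixes the other ten points, and therefore lifts to $B$.

On $\Pic(B)$, the map $\sigma_i^*$ negates the four classes $\alpha_{ij}=F_i-2E_{ij}$, which are mutually orthogonal and have square $-4$. It fixes the canonical class, the class $F_i$ and the exceptional classes of the other ten points. These twelve classes span the orthogonal complement of the $\alpha_{ij}$. Hence
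\[
\sigma_i^*D=D+\tfrac12\sum_j(D\cdot\alpha_{ij})\alpha_{ij}.
\]
For $\nu_i=\frac12\sum_j\alpha_{ij}$ we get $\sigma_i^*\nu_i=-\nu_i$, and $\sigma_i^*\nu_k=\nu_k+2\nu_i$ if $k\neq i$. Put $\phi=\sigma_3\sigma_2\sigma_1$. On the span of $\nu_1,\nu_2,\nu_3$, the map $\phi^*$ has matrix
\[
\begin{pmatrix}15&10&-6\\6&3&-2\\2&2&-1\end{pmatrix},
\]
with characteristic polynomial $(t+1)(t^2-18t+1)$. Let $\rho=9+4\sqrt5$, and let $D_\pm$ be eigenvectors for $\rho^{\pm1}$. They span a rational plane, which meets $\Pic(B)$ in a saturated lattice $N$ of rank two.

The height bound in the next lemma is the positivity of canonical heights; compare \cite{Kaw}.

\begin{lem}\label{height}
The sign of $D_+$ can be chosen so that $D_+$ is nef and the Weil height $h_{D_+}$ is bounded below on $B(\overline\Q)$.
\end{lem}

\begin{proof}
Since $\phi^*$ is an isometry, $D_\pm^2=0$. By the Hodge index theorem, $D_+\cdot D_-\ne0$, the orthogonal complement of $N$ is negative definite, and $D_0\cdot D_-\neq0$ for an ample class $D_0$. So, after rescaling $D_+$, the classes $D_n=(\phi^n)^*D_0$ satisfy $\rho^{-n}D_n\to D_+$. In particular $D_+$ is nef.

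Choose height functions $h_D$ depending linearly on $D\in\Pic(B)_\R$. Then $h_{\phi^*D}-h_D\circ\phi=O(\|D\|)$ for a fixed norm. Summing over $D=D_0,\dots,D_{n-1}$ along the orbit gives
\[
h_{D_n}(b)=h_{D_0}(\phi^n(b))+O(\rho^n),
\]
uniformly in $n$ and $b$. The function $h_{D_0}$ is bounded below. Divide by $\rho^n$ and let $n\to\infty$.
\end{proof}

\subsection{A linear presentation}
The next lemma uses Nagata's action \cite{Nag}; see \cite{Muk} for its relation to blow-ups.

\begin{lem}\label{nagata}
The surface $B$ has a linear torsor presentation $Y_0\to B$ with $Y_0\subset\A^{30}$ and group $G_0=\Ga^{12}\rtimes\Gm^{16}$.
\end{lem}

\begin{proof}
Represent the fifteen points by vectors $P_1,\dots,P_{15}\in\Q^3$. Any fourteen of them span $\Q^3$. Let $R=\{u\in\Ga^{15}:\sum u_iP_i=0\}$. Let $u\in R$ and $t=(t_0,\dots,t_{15})\in\Gm^{16}$ act on $\A^{30}$ by
\[
u\cdot(x_i,y_i)_i=(x_i,\,y_i+u_ix_i)_i,\qquad t\cdot(x_i,y_i)_i=(t_ix_i,\,t_0t_iy_i)_i.
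\]
They generate $G_0=R\rtimes\Gm^{16}$.

Fix $i$ and a complement $\Pi_i$ of $\Q P_i$ in $\Q^3$. On $V_i=\{x_j\ne0\text{ for all }j\neq i\}$ write
\[
\sum_{j\neq i}(y_j/x_j)P_j=w_i+s_iP_i\quad\text{with }w_i\in\Pi_i,\qquad y_i'=y_i+s_ix_i.
\]
The group $R$ fixes $y'_i$ and all the $x_j$. It acts on $(y_j/x_j)_{j\neq i}$ as the group of translations by the kernel of the linear surjection $w_i$. So $(x_i,y_i',w_i):V_i\to\A^2\times\Pi_i$ is a torsor under the subgroup $\{t_0=t_i=1\}$ of $G_0$. The quotient $\Gm^2$ acts on the target by $(t_ix_i,\,t_0t_iy_i',\,t_0w_i)$. The map
\[
(x_i,y_i',w_i)\longmapsto\bigl([x_iw_i+y_i'P_i],\,[w_i]\bigr)
\]
makes $(\A^2\setminus0)\times(\Pi_i\setminus0)$ the usual $\Gm^2$-torsor over the blow-up of $\PP^2$ in $[P_i]$.

Let $B_i\subset B$ be the complement of the other fourteen points in this blow-up. Its preimage $Y_i$ is big in $V_i$, and $Y_i\to B_i$ is a $G_0$-torsor. For $k\neq i$, the preimage of $B_i\cap B_k$ is $Y_i\cap V_k$. This is the locus where no $x_j$ vanishes and $w=\sum_j(y_j/x_j)P_j$ is not a multiple of any $P_j$, and the map is $[w]$ there. The description is symmetric in $i$ and $k$, so the torsors glue to $Y_0=\bigcup_iY_i\to B$. Since $\bigcup_iV_i$ is big in $\A^{30}$, so is $Y_0$.
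\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The variety $Y_0$ has only constant units and trivial Picard group. So the torsor identifies the character group of $G_0\times G_0$ with $\Pic(B\times B)=\Pic(B)^2$. Consider the saturated sublattice of rank two
\[
M=\{(D,\ \phi^*D-D):D\in N\}\subset\Pic(B)^2.
\]
The common kernel of the characters in $M$ is a group $G=\Ga^{24}\rtimes\Gm^{30}$. Put $Y=Y_0\times Y_0\subset\A^{60}$ and $X=Y/G$. This is a linear torsor presentation. If $\mathcal L_1,\mathcal L_2$ is a basis of $M$, then $X$ is the fibre product over $B\times B$ of the complements of the zero sections in $\mathcal L_1$ and $\mathcal L_2$. In particular $X$ is a smooth rational sixfold.

(1) We have
\[
K[X_K]=\bigoplus_{D\in N}H^0(B_K,D)\otimes H^0(B_K,\phi^*D-D).
\]
If the summand of $D$ is non-zero, both classes meet the nef class $D_+$ non-negatively. But $(\phi^*D-D)\cdot D_+=(\rho^{-1}-1)\,D\cdot D_+$. So $D\cdot D_+=0$, and $D$ is a multiple of $D_+$. Since $D$ is integral and $\rho$ is irrational, $D=0$. Thus $K[X_K]=K$.

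The group $G$ is split, connected and solvable, so its torsors over local rings are trivial. In particular $Y\to X$ has a rational section, and $\Br(X_K)$ injects into $\Br(Y_K)=\Br(K)$. Since $Y_{\olK}$ is simply connected and $G$ is connected, $X_{\olK}$ is simply connected.

(2) Let $U\subset X_K$ be big, with preimage $Y_U$. By the same triviality of torsors, $Y_U(\AK)\to U(\AK)$ is surjective. A big open subset of affine space, such as $Y_U$, satisfies strong approximation off every $S\ne\varnothing$ \cite{CX,Wei}. Hence so does $U$.

(3) By (1) we have $X(\AK)^{\eB}=X(\AK)$. Write
\[
(D_+,\,(\rho-1)D_+)=c_1[\mathcal L_1]+c_2[\mathcal L_2]\quad\text{in }M_\R.
\]
Choose adelic metrics on $\mathcal L_1$ and $\mathcal L_2$. A point of $X(K_v)$ is a point of $(B\times B)(K_v)$ together with non-zero vectors $\ell_{1,v},\ell_{2,v}$ in the two fibres. Define
\[
\theta:X(\AK)\to\R,\qquad\theta=-\sum_v\bigl(c_1\log\|\ell_{1,v}\|_v+c_2\log\|\ell_{2,v}\|_v\bigr),
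\]
with absolute values normalized as for the absolute height. For almost all $v$ the summand vanishes on integral points, so $\theta$ is continuous.

At a rational point over $(b_1,b_2)$ we have
\[
\theta=h_{D_+}(b_1)+(\rho-1)h_{D_+}(b_2)+O(1).
\]
By Lemma \ref{height}, $\theta$ is bounded below on $X(K)$, and hence on its closure. But $(c_1,c_2)\neq(0,0)$, so rescaling the vectors at one archimedean place shows that $\theta$ takes every real value on $X(\AK)$.
\end{proof}

\section{Rational curves and linear torsor presentations}

\begin{proof}[Proof of Theorem \ref{chains}]
Any two points of $\PP^1(K)$ lie in an open subset isomorphic to $\A^1_K$. So Lemma \ref{RR} shows that $\delta_q$ is constant on each class of $\sim$.

Represent a class in $H^1(K,G)$ by a cocycle $\xi$ with values in $L$. The fibre of $\delta_q$ over this class is $q^\xi(Y^\xi(K))$. It is non-empty, because $Y^\xi$ is a big open subset of the vector space $V^\xi$. The reductive group $L^\xi$ acts linearly on $V^\xi$ with only constant invariants, and $q^\xi$ is $L^\xi$-invariant. By Proposition \ref{curves}, every finite subset of $q^\xi(Y^\xi(K))$ lies in $f(\PP^1(K))$ for some $f:\PP^1_K\to X$. Thus the fibres of $\delta_q$ are exactly the classes of $\sim$, and both assertions follow.
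\end{proof}

\end{document}
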